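# Strong disorder freezes the flippabilities but not the dimers of the honeycomb quantum dimer model

Claude

*Autonomous unpublished manuscript*

## Abstract

**We study analytically the honeycomb quantum dimer model with a random plaquette potential of strength $V$, for which simulations on up to 108 sites suggest many-body localization at large $V$. We prove that the imbalance persists up to times $\exp(c\ln^2V)$, uniformly in system size. We also prove that this regime lacks the usual structure of a localized phase. At infinite disorder the model contains an exact copy of the clean dimer model. At large finite disorder the eigenstates do not approach dimer configurations, and signals travel at a $V$-independent speed over distances $V^{1-\eta}$, for any $\eta>0$. The localization length of any description by local integrals of motion must therefore diverge as $V\to\infty$.**

## 1 Introduction

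A system with many-body localization (MBL) is described by commuting local integrals of motion [1]. In the standard picture these approach the classical variables as the disorder grows, and their localization length shrinks. Rigorous constructions of this picture concern spin chains [2]. In two dimensions, the heuristic avalanche argument predicts that rare regions eventually destroy it [3].

Slow dynamics at strong disorder $V$ has been proved more widely. De Roeck, Huveneers, Meeus and Prośniak constructed quantities conserved up to times $\exp(c\ln^{2-\epsilon}V)$ in chains [4]. McDonough, Lemm and Lucas proved that, under a local non-resonance condition, the speed of information vanishes faster than any power of $1/V$ [5]. Their time scale for random fields in two dimensions is $\exp(c\ln^{3/2}V)$. Both works rely on the disorder lifting local degeneracies.

Disordered quantum dimer models (QDMs) are among the largest two-dimensional systems studied by exact numerics. Théveniaut et al. reported a localization transition on the square lattice, and noticed some resonating plaquettes at strong disorder [6]. Pietracaprina and Alet reached $N=108$ sites on the honeycomb lattice [7]. They found a persistent imbalance and interpreted the strong-disorder regime as MBL, with eigenstates tending to dimer configurations. They left the thermodynamic limit open. Numerical studies of chains and gauge-theory ladders indicate that constraints can also oppose localization [8–10].

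Here we analyze the model of Ref. [7] for arbitrarily large systems. Its potential detects which plaquettes are flippable, but this information does not determine the dimers. We show that the flippabilities freeze, which extends the observed memory to the thermodynamic limit. The remaining motion does not freeze. It is ballistic over a range that *grows* with the disorder, opposite to the behavior proved in Ref. [5] for non-resonant models. This effect is already present in typical disorder regions.

Section 2 introduces the model and two lemmas. Section 3 gives the results on the spectrum, the eigenstates and the dynamics, and Section 4 discusses their scope. The appendices contain the technical proofs.

## 2 Model

We take a honeycomb torus with $N=6L^2$ sites. Its plaquettes form three sublattices $A,B,C$, each an $L\times L$ triangular lattice. The Hilbert space, of dimension $\mathcal N_H$, is spanned by the dimer coverings of zero winding.

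Let $X_p$ flip the three dimers on plaquette $p$, and vanish if $p$ is not flippable. The projector $f_p=X_p^2$ is the *flippability* of $p$. The Hamiltonian is

$$H=D+W,\qquad D=\sum_p v_pf_p,\qquad W=-\tau\sum_pX_p,$$

with independent $v_p$ uniform in $[-V,V]$. We write $\lambda=V/\tau$, $n_e$ for the occupation of bond $e$, and $O(t)=e^{iHt}Oe^{-iHt}$. Distances are measured on the lattice of plaquettes. The operator norm is $\|\cdot\|$ and the trace norm is $\|\cdot\|_1$. No constant depends on $L$ or $\lambda$.

**Silent flips.** A flip of $p$ can change the flippability only of its six neighbors. Sorting by this change $\alpha\in\{0,\pm1\}^6$ gives

$$X_p=\sum_\alpha X_{p,\alpha},\qquad [f_q,X_{p,\alpha}]=\alpha_qX_{p,\alpha}.$$

We call flips with $\alpha=0$ *silent*. They cost no energy in any disorder realization, and they define the infinite-disorder Hamiltonian

$$H_\infty=-\tau\sum_pX_{p,0}.$$

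**Ising variables.** The $A$ hexagons are disjoint and cover all sites. A flippable $A$ hexagon has spin $\sigma=+1$ if its dimers border $B$ plaquettes, and $\sigma=-1$ otherwise. Every assignment of spins is a covering. It has zero winding, because it is obtained by flips from the star state $\sigma\equiv+1$.

Each $B$ or $C$ plaquette is surrounded by a triangle of $A$ hexagons. When these three are flippable,

$$B\text{ is flippable}\iff(+++),\qquad C\text{ is flippable}\iff(---).\tag{1}$$

The six spins around a given spin form a ring of six consecutive pairs, alternately of type $B$ and $C$. By (1), the central flip is silent exactly when each $B$ pair contains a $-$ and each $C$ pair contains a $+$. This requires three spins of each sign, and hence one of each sign in every pair. Thus

$$\text{a spin flip is silent}\iff\text{the six surrounding spins alternate}.\tag{2}$$

**A local normal form.** A *monomial* of order $k$ is a product $M=X_{p_1,\alpha_1}\cdots X_{p_k,\alpha_k}$ whose plaquettes form a set connected by steps of length at most 2. Its *charge* is $\nu=\sum_i\alpha_i$, so that

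$$[f_q,M]=\nu_qM,\qquad [D,M]=(\nu\cdot v)M.$$

It is *neutral* on a set $\Omega$ of plaquettes if $\nu$ vanishes on $\Omega$. It involves only the bonds of plaquettes within distance 1 of the $p_i$, which we call its support.

**Lemma 1.** *There is an absolute constant $K$ such that, for every nonempty $\Omega$, integer $m\ge1$ and $\lambda\ge1$, there is a random variable $\rho>0$ with*

$$\mathbb E\min(1,\rho)\le K^{2m}|\Omega|\,\frac{2+\ln\lambda}{\lambda}\tag{3}$$

*and the following property. If $\rho\le1$, there is a unitary $U$ with*

$$UHU^\dagger=H'+R,\qquad H'=D+W'+\sum_Mg_MM=H'^\dagger,$$

$$\|U-1\|\le\rho,\qquad\sum_M|g_M|\le\tau\rho,\qquad\|R\|\le\tau\rho^m.$$

*Here $W'$ is the part of $W$ that is neutral on $\Omega$, and the $M$ are monomials of orders $2,\dots,m$, neutral on $\Omega$.*

The proof is in Appendix A. In particular, $H'$ commutes with $f_q$ for $q\in\Omega$, and

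$$\|e^{-iHt}-e^{-iH't}\|\le2\rho+\tau|t|\rho^m.\tag{4}$$

**A wire of silent flips.** Label the $A$ hexagons by $(x,y)$ so that the $B$ triangles are $\{(x,y),(x+1,y),(x,y+1)\}$ and the $C$ triangles are $\{(x+1,y),(x,y+1),(x+1,y+1)\}$.

Fix $m\ge1$ and an odd $\ell\ge1$. Put $w=2m+10$, assume $L>\ell+2w+1$, and let $\Gamma$ be the box $-w\le x\le\ell+w$, $|y|\le w$. On $\Gamma$ we choose the following spins.

| row | $y\le-2$ | $y=-1$ | $y=0$ | $y=1$ | $y\ge2$ |
|---|---|---|---|---|---|
| $\sigma(x,y)$ | $+1$ | $-(-1)^x$ | $(-1)^xs_x$ | $(-1)^x$ | $-1$ |

We set $s_x=-(-1)^x$ for $x\le0$ and $s_x=(-1)^x$ for $x>\ell$. The hexagons $(1,0),\dots,(\ell,0)$ form the *wire*. For $j=0,\dots,\ell$, the wire state $|j\rangle$ has $s_x=-1$ for $1\le x\le j$ and $s_x=+1$ for $j<x\le\ell$.

Let $\Omega_\Gamma$ consist of the $A$ hexagons of $\Gamma$ and the $B$ and $C$ plaquettes whose triangles lie in $\Gamma$. The $\ell+1$ configurations have the same flippabilities on $\Omega_\Gamma$ (Appendix B). Let $\Pi$ project onto all coverings with these flippabilities, with no condition elsewhere.

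On the wire states define the hopping, position and current operators

$$h_0=-\tau\sum_{x=1}^\ell\big(|x\rangle\langle x-1|+\text{h.c.}\big),\qquad Q=\sum_jj|j\rangle\langle j|=\sum_{x=1}^\ell\frac{1-s_x}2,$$

$$J=i[h_0,Q]=\sum_{x=1}^\ell J_x,\qquad J_x=i\tau\big(|x\rangle\langle x-1|-\text{h.c.}\big).$$

Direct computation gives

$$\|J\|\le2\tau,\qquad\operatorname{Tr}J^2=2\ell\tau^2,\qquad i[h_0,J]=2\tau^2\big(|0\rangle\langle0|-|\ell\rangle\langle\ell|\big).\tag{5}$$

**Lemma 2.** *The range of $\Pi$ factorizes as $\mathbb C^{\ell+1}\otimes\mathcal H_{\rm out}$. On it, the operator $H'$ of Lemma 1 for $\Omega_\Gamma$ acts as $(h_0+b)\otimes1+1\otimes h_{\rm out}$, where $b$ is Hermitian and*

$$\|[b,Q]\|_1\le C_m\tau\rho,\qquad\|[b,J]\|_1\le C_m\tau^2\rho.$$

*If $m=1$, then $b=0$.*

The proof is in Appendix B.

## 3 Results

### 3.1 Spectral properties

We first show that the clean model reappears at infinite disorder.

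**Theorem 1.** *Let $L$ be a multiple of 3. On an invariant subspace, $H_\infty$ is unitarily equivalent to the clean QDM $-\tau\sum_pX_p$ on the honeycomb torus with $N/3$ sites and zero winding.*

*Moreover, write $v_p=Vu_p$. For almost every $u$, as $V\to\infty$ at fixed $L$, every level of this clean model is a limit of levels of $H-\sum_{p\in A}v_p$, with at least its multiplicity.*

*Proof.* Consider the spin configurations in which no triangle has three equal spins. By (1), their flippable plaquettes are exactly those of $A$. By (2), $H_\infty$ preserves this set of configurations.

We apply the standard dimer mapping of the triangular Ising antiferromagnet [11]. The lattice dual to $A$ is a honeycomb lattice with $2L^2=N/3$ sites. Place a dimer on it across each pair of equal neighboring spins. Each triangle has exactly one such pair, so this gives a covering. A hexagon of the new lattice is flippable exactly when the six spins around its center alternate, and flipping it reverses the central spin. Silent flips are thus precisely the flips of the new model.

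Conversely, take a zero-winding covering of the new lattice. Each triangle has two antiparallel pairs, and each basic cycle of the torus has $2L/3$ of them. These numbers are even, so the covering comes from exactly two spin configurations, $\pm\sigma$. The states $(|\sigma\rangle+|{-\sigma}\rangle)/\sqrt2$ span the required subspace.

For almost every $u$, different flippability patterns have different values of $\sum_pu_pf_p$. The eigenspaces of $D$ are then the pattern subspaces, separated by gaps proportional to $V$. The projection of $W$ onto each of them is $H_\infty$. First-order degenerate perturbation theory gives the last claim. ∎

The embedded model has exponentially many levels. It is the zero-disorder limit of the regime that Ref. [7] found numerically to be ergodic. We do not use that numerical finding in any proof.

### 3.2 Eigenstates

**Dimer bond occupation.** Let $O_e=\langle\psi|n_e|\psi\rangle$ for an eigenstate $\psi$. Ref. [7] takes its distribution to be $\frac23\delta(0)+\frac13\delta(1)$ at infinite disorder, as in the usual picture of MBL [2]. This is not the case.

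**Theorem 2.** *There are constants $\pi_0>0$, $C$ and $L_0$ such that, for $L\ge L_0$, $\lambda\ge2$, any bond $e$ and any orthonormal eigenbasis of $H$,*

$$\mathbb E\,\frac1{\mathcal N_H}\sum_\psi\min(O_e,1-O_e)\ \ge\ \pi_0-C\,\frac{\ln\lambda}\lambda .$$

*Proof.* Take $\ell=m=1$. By translation symmetry we may assume that $e$ belongs to the single wire hexagon. Lemma 2 and (5) give $i[H',J\Pi]=2\tau^2s_1\Pi$, with $\|J\|=\tau$.

Suppose $\rho\le1$. The vector $U\psi$ is an eigenvector of $H'+R$, so $[H'+R,J\Pi]$ has zero expectation in it. Hence

$$|\langle U\psi|s_1\Pi|U\psi\rangle|\le\|R\|/\tau\le\rho.$$

Since $\|U\psi-\psi\|\le\rho$, we obtain $|\langle\psi|s_1\Pi|\psi\rangle|\le3\min(1,\rho)$. This last bound is trivially true for $\rho>1$ as well.

The two projectors $\Pi(1\pm s_1)/2$ are bounded above by $n_e$ and $1-n_e$, in some order. Therefore

$$\min(O_e,1-O_e)\ge\tfrac12\langle\psi|\Pi|\psi\rangle-\tfrac32\min(1,\rho).$$

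The first term averages over the eigenbasis to $\operatorname{Tr}\Pi/(2\mathcal N_H)$, which is bounded below uniformly in large $L$ (Appendix C). Equation (3) bounds the second term. ∎

A finite density of bonds thus keeps fluctuating at infinite temperature, however strong the disorder.

### 3.3 Dynamics

**Imbalance.** The imbalance of Ref. [7] is, up to normalization,

$$\mathcal I=\frac1{3L^2}\sum_pe^{i\varphi_p}f_p,$$

with $\varphi_p=0,\pm2\pi/3$ on the three sublattices. It is nonzero in the star state and depends only on flippabilities.

**Theorem 3.** *For every $\eta\in(0,1)$ there are $c,\lambda_0>0$ such that, for $\lambda\ge\lambda_0$, all $L$ and every plaquette $p$,*

$$\mathbb E\sup_{0\le t\le T}\|f_p(t)-f_p\|\le\lambda^{-1+\eta},\qquad T=\tau^{-1}\exp(c\ln^2\lambda).$$

*The same bound holds for $\mathcal I(t)-\mathcal I$.*

*Proof.* Apply Lemma 1 with $\Omega=\{p\}$ and $m=\lfloor\eta\ln\lambda/(8\ln K)\rfloor$. Then

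$$\mu:=\mathbb E\min(1,\rho)\le\lambda^{-1+\eta/4}(2+\ln\lambda).$$

If $\rho\le\lambda^{-\eta/4}$, then $[H',f_p]=0$ and (4) give

$$\|f_p(t)-f_p\|\le4\rho+2\tau T\lambda^{-m\eta/4}\qquad(0\le t\le T).$$

The opposite event has probability at most $\lambda^{\eta/4}\mu$, and the norm never exceeds 1. The expectation is therefore at most

$$(4+\lambda^{\eta/4})\mu+2\tau T\lambda^{-m\eta/4}.$$

With $c=\eta^2/(64\ln K)$, this is below $\lambda^{-1+\eta}$ for large $\lambda$. The bound for $\mathcal I$ follows from the triangle inequality. ∎

The imbalance therefore persists for superpolynomial times, from every initial state and in the thermodynamic limit.

**Ballistic propagation.** The dimers behave very differently. For each $x$, choose a bond $e_x$ of the hexagon $(x,0)$ and put $Z_x=2n_{e_x}-1$. The norm $\|[Z_x,Z_{x'}(t)]\|$ measures the largest effect that a kick at $x$ can have at $x'$ after time $t$.

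**Theorem 4.** *For every $\eta\in(0,1)$ there are $\lambda_0$ and $\ell_0$ with the following property. Let $\lambda\ge\lambda_0$, and let $\ell$ be odd with $\ell_0\le\ell\le\min(\lambda^{1-\eta},L/2)$. Then, with probability at least $1-\lambda^{-\eta/3}$,*

$$\frac1{\ell^2}\sum_{\substack{1\le x,x'\le\ell\\|x-x'|\ge\ell/100}}\big\|[Z_x,Z_{x'}(t)]\big\|\ \ge\ \frac1{10}\qquad\text{at }t=\frac{\ell}{5\tau}.$$

Signals of order one thus travel at speed at least $\tau/20$, in units of the $A$ lattice spacing. The position of the wire is fixed before the disorder is drawn.

*Proof.* Take $m=\lceil2/\eta\rceil+1$ and $\ell_0=\max(200,2w+2)$. Since $|\Omega_\Gamma|\le C_m\ell$, Eq. (3) and Markov's inequality give $\rho\le\lambda^{-\eta/2}$ with the stated probability. On this event, for large $\lambda$, we have $C_m\rho\le1$ in Lemma 2, and the right side of (4) is at most $3\lambda^{-\eta/2}\le1/80$.

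We first evolve with $h=h_0+b$ on $\mathbb C^{\ell+1}$. As in Mazur's argument [12], we use the near conservation of the current. Equation (5) and Lemma 2 give $\|[h,J]\|_1\le5\tau^2$. Hence, for $t'\ge0$,

$$\operatorname{Tr}\big(JJ(t')\big)\ge2\ell\tau^2-10\tau^3t'.$$

Also $i[h,Q]=J+i[b,Q]$ with $\|[b,Q]\|_1\le\tau$, so

$$\frac{d}{dt'}\operatorname{Tr}\big(JQ(t')\big)\ge(2\ell-2)\tau^2-10\tau^3t'.$$

Since $\operatorname{Tr}(JQ)=0$, integration up to $t=\ell/(5\tau)$ yields

$$\operatorname{Tr}\big(JQ(t)\big)\ge\frac{\tau(\ell^2-2\ell)}5\ge\frac{\tau\ell^2}{10}.\tag{6}$$

On the other hand,

$$\operatorname{Tr}\big(JQ(t)\big)=-\tfrac12\sum_{x,x'}\operatorname{Tr}\big(J_xs_{x'}(t)\big).$$

Using $s_xJ_xs_x=-J_x$ and $\|J_x\|_1=2\tau$, we find

$$\big|\operatorname{Tr}(J_xs_{x'}(t))\big|=\tfrac12\big|\operatorname{Tr}J_x\big(s_{x'}(t)-s_xs_{x'}(t)s_x\big)\big|\le\tau\,\|[s_x,s_{x'}(t)]\|.$$

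Together with (6), this gives

$$\frac1{\ell^2}\sum_{x,x'}\|[s_x,s_{x'}(t)]\|\ge\frac15.$$

On the range of $\Pi$ we have $Z_x=\pm s_x$. By Lemma 2, the same lower bound holds for the $Z_x$ evolved with $H'$. Replacing $H'$ by $H$ changes each commutator norm by at most $4/80$. Pairs with $|x-x'|<\ell/100$ make up a fraction at most $1/40$ of all pairs, and each contributes at most 2. The remainder is at least $\frac15-\frac1{20}-\frac1{20}=\frac1{10}$. ∎

When $L\le\lambda^{1-\eta}$ we may take $\ell\approx L/2$. On a fixed large cluster, raising $V$ therefore never stops signals from crossing a fixed fraction of the system in a time of order $L/\tau$.

**Local integrals of motion.** We use a weak definition that needs no tensor-product structure. We say that $H$ is *localized with length $\xi$ and prefactor $\kappa\ge1$* if $H=\sum_p\Lambda_p$, with mutually commuting Hermitian $\Lambda_p$, and

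$$\mathbb E\,\|[\Lambda_p,n_e]\|\le\kappa V e^{-\operatorname{dist}(p,e)/\xi}\qquad\text{for all }p,e.$$

The usual Hamiltonians built from local integrals of motion with exponential tails have this form. Nothing is assumed about the $\Lambda_p$ being close to the classical terms.

**Corollary 5.** *For every $\eta\in(0,1)$ there is $c>0$ such that, for large $\lambda$ and $L\ge2\lambda^{1-\eta}$, any such decomposition has*

$$\xi\ \ge\ \frac{c\,\lambda^{1-\eta}}{\ln(\kappa\lambda)}.$$

*Proof.* Let $\ell$ be the largest odd integer not exceeding $\lambda^{1-\eta}$. We may assume $\xi\le\ell$. Averaging Theorem 4 over the disorder gives a deterministic pair with $|x-x'|\ge\ell/100$ and $\mathbb E\|[Z_x,Z_{x'}(t)]\|\ge1/20$.

We compare this with the logarithmic light cone, derived as in Ref. [13]. Let $H_1$ be the sum of the $\Lambda_p$ closer to $e_{x'}$ than to $e_x$, and let $H_2=H-H_1$. These commute, so

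$$\begin{aligned}\|[Z_x,Z_{x'}(t)]\|&=\big\|[e^{-iH_1t}Z_xe^{iH_1t},\,e^{iH_2t}Z_{x'}e^{-iH_2t}]\big\|\\&\le2t\big(\|[H_1,Z_x]\|+\|[H_2,Z_{x'}]\|\big).\end{aligned}$$

Each $\Lambda_p$ on the right is at distance at least $c'\ell$ from the bond with which it is commuted. Summing the exponential tails gives

$$\tfrac1{20}\le C\,t\,\kappa V\ell^2e^{-c'\ell/\xi}\le C\kappa\lambda^4e^{-c'\ell/\xi}.$$

Taking logarithms proves the claim. ∎

## 4 Conclusions

The strong-disorder regime has two components. The flippabilities are frozen for times $\exp(c\ln^2V)$ at all sizes, which turns the memory observed in Ref. [7] into a theorem. The dimers keep a disorder-independent dynamics, rich enough to contain the clean model.

This is consistent with the published data. The imbalance is blind to silent flips, and the clean sector occupies a vanishing fraction of the Hilbert space. It does change their interpretation. There is no fully localized phase with a bounded localization length as $V\to\infty$, nor one whose eigenstates tend to dimer configurations.

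The results have three limitations.

- We do not prove thermalization at fixed $V$. A localized phase whose length grows at least as fast as in Corollary 5 is not excluded, so the choice between a transition and a crossover is narrowed but not settled.
- Theorems 2 and 3 describe the infinite-temperature average and all states, respectively. The signals of Theorem 4 use specially prepared states.
- The constants are not optimized and give no quantitative information at the simulated values $V/\tau\approx20$–$30$.

The wire states, and the antiferromagnetic states of Theorem 1, are simple dimer configurations. A quench from either, followed by a measurement of bond occupations, would test these predictions directly.

## Appendix A: Proof of Lemma 1

We use successive Schrieffer–Wolff rotations, as in Refs. [2,4,5]. Here only the terms that are charged on $\Omega$ are removed, so silent processes never produce a denominator.

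**Denominators.** Let $\mathcal C$ be the set of charges of nonzero monomials of order at most $m$ that are not neutral on $\Omega$. Their entries lie in $\{0,\pm1\}$, being differences of flippabilities.

The plaquettes of such a monomial form a connected set of size at most $m$ in a graph of degree at most 18, and this set contains a neighbor of $\Omega$. There are at most $C^m|\Omega|$ such sets, each allowing at most $3^{6m}$ charges. We choose $K$ so that $|\mathcal C|\le K^m|\Omega|$ and $K\ge48a$, where $a=2\cdot19\cdot3^6$. Define

$$\theta=\sum_{\nu\in\mathcal C}\frac\tau{|\nu\cdot v|},\qquad\rho=K^m\theta.$$

Each $\nu\cdot v$ has probability density at most $1/(2V)$. Hence $\mathbb E\min(1,\tau/|\nu\cdot v|)\le(2+\ln\lambda)/\lambda$, and (3) follows. From now on $\rho\le1$.

**A weighted norm.** For a formal sum of monomials $Y=\sum y_MM$, put

$$[\![Y]\!]=\sum_M|y_M|\,\rho^{-\operatorname{order}(M)}.$$

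Monomials that vanish as operators are dropped. Since $\|M\|\le1$, sums of finite weighted norm converge in operator norm.

Two monomials commute unless they contain plaquettes within distance 2 of each other. In that case their commutator is a difference of two monomials. Thus

$$[\![\,[Y,Y']\,]\!]\le2[\![Y]\!][\![Y']\!].$$

Let $Y$ have order $k$, and let $\widetilde W$ be any sum of the $X_{p,\alpha}$ with coefficients of modulus at most $\tau$. At most $19k$ plaquettes $p$ contribute for each monomial of $Y$, so

$$[\![\,[Y,\widetilde W]\,]\!]\le ak\,(\tau/\rho)\,[\![Y]\!].$$

**First step.** Let $S_1=-\tau\sum X_{p,\alpha}/(\alpha\cdot v)$, summed over the terms not neutral on $\Omega$. It is anti-Hermitian and satisfies $[S_1,D]=-(W-W')$. Each charge arises from at most six plaquettes, so $[\![S_1]\!]\le6\theta/\rho=6K^{-m}$.

Expanding the conjugation gives $e^{S_1}He^{-S_1}=D+W'+G_1$, where

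$$G_1=\sum_{i\ge1}\frac{\operatorname{ad}_{S_1}^i}{i!}\Big(W-\frac{W-W'}{i+1}\Big)$$

contains only orders at least 2. We write $[\![G_k]\!]=\gamma_k\tau/\rho$. The commutator bounds give

$$\gamma_1\le a[\![S_1]\!]\,e^{2[\![S_1]\!]}\le12aK^{-m}.$$

**Later steps.** For $2\le k\le m$, let $Y_k=\sum y_MM$ be the part of $G_{k-1}$ of order $k$ that is not neutral on $\Omega$. Put $S_k=\sum y_MM/(\nu(M)\cdot v)$, so that $[S_k,D]=-Y_k$.

The coefficients of $M$ and $M^\dagger$ are complex conjugates and their charges are opposite, so $S_k$ is anti-Hermitian. Since $1/|\nu\cdot v|\le\theta/\tau$, we have $[\![S_k]\!]\le K^{-m}\gamma_{k-1}$.

Conjugation by $e^{S_k}$ produces $D+W'+G_k$, with

$$G_k=e^{\operatorname{ad}_{S_k}}G_{k-1}-\sum_{i\ge1}\frac{\operatorname{ad}_{S_k}^{i-1}Y_k}{i!}+\sum_{i\ge1}\frac{\operatorname{ad}_{S_k}^{i}W'}{i!}.$$

Up to order $k$ this equals $G_{k-1}-Y_k$, which is neutral on $\Omega$ by induction. If $\gamma_{k-1}\le1$, then

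$$\gamma_k\le e^{2[\![S_k]\!]}\big(2+amK^{-m}\big)\gamma_{k-1}\le4\gamma_{k-1}.$$

Hence $\gamma_k\le12a(4/K)^m\le1$ for all $k\le m$, which closes the induction.

**Conclusion.** Let $\sum g_MM$ be the part of $G_m$ of order at most $m$, and let $R$ be the rest. Since $[\![G_m]\!]\le\tau/\rho$ and all orders are at least 2,

$$\sum|g_M|\le\tau\rho,\qquad\|R\|\le\tau\rho^m.$$

Finally, $U=e^{S_m}\cdots e^{S_1}$ satisfies $\|U-1\|\le\sum_k\|S_k\|\le(6+m)K^{-m}\rho\le\rho$. ∎

## Appendix B: Proof of Lemma 2

**Flippabilities near the wire.** A triangle with exactly one spin in row 0 contains two neighboring spins of row $1$ or of row $-1$. These are opposite, so its plaquette is not flippable.

The pair $(x,0),(x+1,0)$ belongs to a $B$ triangle with third site $(x,1)$ and to a $C$ triangle with third site $(x+1,-1)$. By (1), the first is flippable exactly when $x$ is even and $(s_x,s_{x+1})=(+,-)$. The second is flippable exactly when $x$ is odd and $(s_x,s_{x+1})=(+,-)$.

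The flippabilities therefore record precisely the *descents* $(+,-)$ of $s$. The wire states have no descent between $x=0$ and $x=\ell+1$, so they all share one pattern.

**The pattern fixes the surroundings.** In any covering in the range of $\Pi$, all $A$ hexagons of $\Gamma$ are flippable and so carry spins. Call the *core* the box $\Gamma$ with a rim of width 3 removed. The core spins are determined as follows.

1. Each spin with $y\ge2$ lies in a flippable $C$ triangle and equals $-1$. Each spin with $y\le-2$ lies in a flippable $B$ triangle and equals $+1$.
2. Row $1$ is then read off from the $C$ triangles $\{(x,1),(x-1,2),(x,2)\}$. Row $-1$ is read off from the $B$ triangles $\{(x,-2),(x+1,-2),(x,-1)\}$.
3. The descents of row 0 are then known. Every site with $x\le0$ or $x>\ell$ belongs to one, which fixes its spin. In particular $s_0=-1$ and $s_{\ell+1}=+1$.
4. There is no descent in between, so the wire is in one of the states $|j\rangle$.

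The ring of spins around $(x,0)$, in cyclic order starting from $(x+1,0)$, is

$$(-1)^x\,(-s_{x+1},\,+,\,-,\,-s_{x-1},\,-,\,+).$$

By (2), the flip at $x$ is silent exactly when $s_{x-1}=-1$ and $s_{x+1}=+1$. It then exchanges $|x-1\rangle$ and $|x\rangle$.

These flips change $j$ without changing any flippability or any dimer off the wire hexagons. This proves the factorization of the range of $\Pi$, and shows that $D$ acts only on $\mathcal H_{\rm out}$.

**The other terms of $H'$.** Each monomial in $H'$ commutes with $\Pi$. If its support contains no bond of a wire hexagon, it acts only on $\mathcal H_{\rm out}$.

Otherwise its support lies within distance $2m+2$ of the wire, and hence in the core. All dimers there that are off the wire are fixed by $\Pi$, so the monomial acts as $b_M\otimes1$ with $\|b_M\|\le1$.

At order one, a flip of a plaquette not in the wire would change a fixed bond, so it vanishes on the range of $\Pi$. The neutral flips of wire hexagons are silent and sum to $h_0$. The higher orders give $b=\sum g_Mb_M$, which is zero when $m=1$.

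**Commutator bounds.** A given $b_M$ involves only the wire spins in an interval $[x_1,x_2]$ whose length is bounded in terms of $m$.

For $j\le x_1-2$, the spin $s_{x_1-1}=+1$ is untouched. The only wire state that $b_M$ can produce from $|j\rangle$ is then $|j\rangle$ itself, with a coefficient independent of $j$. The same holds for $j\ge x_2+1$, and for $b_M^\dagger$.

Thus $b_M$ is block diagonal, with one block of bounded size and a multiple of the identity on each side. Consequently $[b_M,Q]$ and $[b_M,J]/\tau$ have rank and norm bounded in terms of $m$. Summing with $\sum|g_M|\le\tau\rho$ proves the lemma. ∎

## Appendix C: Probability of a local pattern

For $\ell=m=1$ we need $\liminf_{L\to\infty}\operatorname{Tr}\Pi/\mathcal N_H>0$.

We use the following theorem of Sheffield, as stated in Ref. [14], Section 2.2.2: the uniform measures on $L\times L$ tori with fixed slope converge to an ergodic Gibbs measure of that slope. It therefore suffices to show that the zero-slope measure gives positive probability to a finite patch $P$ of any Ising covering.

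Recall the height function on plaquettes, which changes by $+1$ across an empty bond and by $-2$ across a dimer, in the standard orientation. Height functions with the same residues modulo 3 are closed under pointwise maxima and minima. An Ising covering has a bounded height function $\zeta_*$.

Let $\zeta^+$ and $\zeta^-$ be the largest and smallest height functions equal to $\zeta_*$ on $P$. At distance $r$ from a fixed plaquette of $P$, they satisfy $\zeta^+\ge r-C$ and $\zeta^-\le-r+C$.

By the ergodic theorem and the boundedness of height increments, a zero-slope height function $\zeta$ almost surely varies by $o(r)$ within distance $r$. For a large fixed $r$, it therefore varies by at most $r/2$ on the ring at distance $r$, with positive probability.

On this event, shift $\zeta$ by a multiple of 3 so that $\zeta^-\le\zeta\le\zeta^+$ on the ring. The height function $\min(\zeta^+,\max(\zeta^-,\zeta))$ equals $\zeta$ on the ring and $\zeta_*$ on $P$. The patch thus occurs in one of the finitely many fillings of the interior. The Gibbs property gives these fillings equal probability, which proves the claim. ∎
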